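\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Quat}{\mathbb H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lower bounds within and beyond linear programming]
{Lower bounds for projective cubature formulas and isometric embeddings within and beyond linear programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lyubich's lower bound for the number $n$ of nodes of a projective cubature formula of index $p$, or for the dimension in an isometric embedding $l^m_{2;\K}\to l^n_{p;\K}$, is improved in two ways. For $\K=\R$, fixed even $p\ge14$ and large $m$ we prove that
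$n\ge\binom{m+p/2-1}{p/2}+m^{\lceil p/4\rceil-5}$,
whereas linear programming yields only the first summand. The proof uses the Subspace Theorem. For $\K=\R,\C,\Quat$ and all $p$ we give an explicit bound which, for $\sqrt m\ll p\ll m$, exceeds the classical one by the factor $(m/p)^{(1-o(1))p^2/(2\delta m)}$, where $\delta=\dim_\R\K$.
\end{abstract}

\maketitle

\section{Introduction}

The least $n$ for which $l^m_{2;\K}$ embeds isometrically into $l^n_{p;\K}$ is denoted by $N_\K(m,p)$. Here $p=2q$ is even and $\K$ is $\R$, $\C$ or $\Quat$, of real dimension $\delta=1,2,4$. Classically,
\begin{equation}\label{classical}
\Lambda_\K(m,q)\le N_\K(m,p)\le\Lambda_\K(m,p),
\end{equation}
where
\begin{equation}\label{Lambda}
\Lambda_\K(m,q)=
\begin{cases}
\binom{m+q-1}{m-1},&\K=\R,\\[2pt]
\binom{m+\lfloor q/2\rfloor-1}{m-1}\binom{m+\lceil q/2\rceil-1}{m-1},&\K=\C,\\[2pt]
\frac1{2m-1}\binom{2m+\lfloor q/2\rfloor-2}{2m-2}\binom{2m+\lceil q/2\rceil-1}{2m-2},&\K=\Quat,
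\end{cases}
\end{equation}
see \cite{DGS,L,LS}. The lower bound comes from a test function in a linear program. Extending Yudin's construction \cite{Y} of another test function, Lyubich \cite[Theorem 4.1]{L} obtained
\begin{equation}\label{lyubich}
N_\K(m,p)\ge\frac{\int_{-1}^1(1-t)^\alpha(1+t)^\beta\,dt}{\int_\xi^1(1-t)^\alpha(1+t)^\beta\,dt},
\qquad \alpha=\frac{\delta(m-1)}2-1,\quad\beta=\frac\delta2-1,
\end{equation}
with $\xi$ the largest root of the Jacobi polynomial $P_q^{(\alpha+1,\beta+1)}$.

For $p$ proportional to $m$, the exponential rate of the spherical linear program has recently been found by Salmon \cite{S}, and it exceeds Yudin's rate. Much less is known for $p=o(m)$. Polynomials of degree slightly above $p$ improve \eqref{classical} when the dimension is not too large \cite{NN}. For fixed $p$ and large $m$, however, no test function improves it in the real case (Proposition \ref{LPstops}). The published results known to us in that range add a bounded number of nodes. Bannai and Damerell \cite{BD} excluded tight designs, which adds one. The next cardinality was excluded by Glazyrin and Nozaki \cite{GN} for spherical designs of even strength; a similar result for positive formulas on $S^2$ is in \cite{CY}.

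Our main result is that for fixed $p\ge14$ and large $m$
\begin{equation}\label{intro}
N_\R(m,p)\ge\Lambda_\R(m,q)+m^{\lceil p/4\rceil-5}.
\end{equation}
The added term is at least $m^{-5}$ times the square root of the classical bound. As in \cite{BD,LRS}, the obstruction is arithmetic: the inner products of the nodes would have to be nearly commensurable, and they cannot be. Those papers use eigenvalues of matrices indexed by all the points, which requires exact knowledge of the inner products. We use random submatrices of order $O(m)$, which tolerate much larger errors, and then apply the Subspace Theorem.

We also give an explicit replacement for \eqref{lyubich} which holds for all three fields and all $p$. It is a finite instance of the method of \cite[Sections 4 and 5]{S}, and its evaluation covers the range $\sqrt m\ll p\ll m$, which the asymptotic theorem of \cite{S} does not reach.

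We work with cubature formulas. Let $d=\delta m$, let $S$ be the unit sphere of $\K^m=\R^d$, and let $\sigma$ be its invariant probability measure. A \emph{projective cubature formula of index $p$} consists of a set $X\subset S$ of $n$ nodes and weights $\rho(x)>0$ such that
\begin{equation}\label{cub}
\int\psi\,d\sigma=\sum_{x\in X}\rho(x)\psi(x)
\end{equation}
for every form $\psi$ of degree $p$ on $\R^d$ that is invariant under $x\mapsto xa$, $a\in\K$, $|a|=1$. The least possible $n$ is $N_\K(m,p)$, see \cite{LS}.

\section{Basic theory}

Let $\mathcal H_k$ be the space of real spherical harmonics of degree $k$ on $S$. Its dimension and the eigenvalue of $-\Delta$ on it are
\[
h_k=\binom{d+k-1}{d-1}-\binom{d+k-3}{d-1},\qquad \mu_k=k(k+d-2).
\]
Its reproducing kernel is $h_kg_k((x,y))$, where $(x,y)$ is the real inner product and $g_k$ is the Gegenbauer polynomial normalized by $g_k(1)=1$. For $\K=\R$, formula \eqref{cub} holds for all even polynomials of degree at most $p$. In particular, $\sum\rho(x)=1$.

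By a \emph{test function} we mean an even function $f=\sum f_kg_k\ge0$ on $[-1,1]$ with $\sum|f_k|<\infty$, $f_0>0$, and $f_k\le0$ for $k>p$. The real case of the linear programming bound \cite[Section 2]{L} says that
\begin{equation}\label{LP}
N_\R(d,p)\ge f(1)/f_0
\end{equation}
for every test function. A known product construction, cf.\ \cite{LS}, takes care of the other fields.

\begin{lemma}\label{lift}
$N_\R(\delta m,p)\le\binom{p+\delta-1}{\delta-1}N_\K(m,p)$.
\end{lemma}

\begin{proof}
By \eqref{classical}, the unit sphere of $\K=\R^\delta$ carries a real formula of index $p$ with at most $\binom{p+\delta-1}{\delta-1}$ nodes $a_j$ and weights $v_j$. For any form $\psi$ of degree $p$, the form $\sum_jv_j\psi(xa_j)=\int_{|a|=1}\psi(xa)\,da$ is invariant and has the same integral as $\psi$. So the nodes $xa_j$ with weights $\rho(x)v_j$ give a real formula.
\end{proof}

We shall also need the fact that an integer matrix close to a matrix of low rank has low rank itself. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm.

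\begin{lemma}\label{integer}
Let $m\ge2$ and $r,\eta>0$. Suppose that $M=A+E$ is an integer matrix with $\rank A\le m$, $\|M\|\le m^r$ and $\|E\|_F\le m^{(1-\eta)/2}$. Then $\rank M\le(2+4r/\eta)m$.
\end{lemma}

\begin{proof}
The singular values satisfy
\[
s_{2m+1}(M)\le s_{m+1}(E)\le\|E\|_F/\sqrt m\le m^{-\eta/2}.
\]
The product of the nonzero $s_i(M)^2$ is, up to sign, a coefficient of the characteristic polynomial of $M^TM$, so it is at least $1$. If $R=\rank M>2m$, this gives $1\le m^{2rm-\eta(R-2m)/2}$.
\end{proof}

\section{A test function}

Let $d\ge4$. For integers $0\le b<c<k$ put
\begin{equation}\label{theta}
\vartheta=1-\frac{2\sqrt{b(b+d-3)}}{2b+d-3}\cos\frac{\pi}{c-b+1}.
\end{equation}
Following \cite{S}, we replace the function on a spherical cap that underlies \eqref{lyubich} by a positive semidefinite operator of small rank.

\begin{prop}\label{test}
$\displaystyle N_\R(d,p)\ge\Big(1-\frac{2\vartheta(\mu_k-\mu_b)}{\mu_{p+2}}\Big)\frac{h_k}{h_c}$.
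\end{prop}

\begin{proof}
Under the stabilizer $O(d-1)$ of a point $x\in S$ we have $\mathcal H_k=\bigoplus_{j=0}^kV_j$, where $V_j$ is isomorphic to the space of harmonics of degree $j$ in $d-1$ variables. Let $\Pi_j=\Pi_j(x)$ be the orthogonal projection onto $V_j$, and let $e_j=\dim V_j$. Then $\Pi_j(-x)=\Pi_j(x)$, $\sum_{j\le c}e_j=h_c$, and
\begin{equation}\label{balance}
\alpha_je_j=(1-\alpha_{j+1})e_{j+1},\qquad\text{where }\alpha_j=\frac{j+d-3}{2j+d-3}.
\end{equation}

Fix an orthonormal basis of $x^\perp$. Let $Y_i$ be the skew-symmetric operator on $\mathcal H_k$ that generates the rotations of $x$ towards the $i$th basis vector. It maps $V_j$ into $V_{j-1}\oplus V_{j+1}$. The operator $-\sum_iY_i\Pi_{j\pm1}Y_i$ commutes with $O(d-1)$, so it acts on $V_j$ as a scalar $t_j^\pm$. Taking the difference of the Casimir operators of $O(d)$ and $O(d-1)$, and taking traces, we get
\[
t_j^++t_j^-=\mu_k-j(j+d-3),\qquad e_jt_j^+=e_{j+1}t_{j+1}^-,\qquad t_0^-=0.
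\]
These relations determine the scalars:
\[
t_j^+=\alpha_j(\mu_k-\mu_j),\qquad t_j^-=(1-\alpha_j)(\mu_k-\mu_{j-1}).
\]
For $\Phi(x)=\sum_j\phi_j\Pi_j(x)$ it follows that
\begin{equation}\label{lap}
\Delta\Phi=\sum_i[Y_i,[Y_i,\Phi]]
=2\sum_j\big(t_j^+(\phi_{j+1}-\phi_j)+t_j^-(\phi_{j-1}-\phi_j)\big)\Pi_j .
\end{equation}

Let $\lambda$ be the minimum of
\[
2\sum_je_jt_j^+(\phi_{j+1}-\phi_j)^2\Big/\sum_je_j\phi_j^2
\]
over the nonzero sequences supported in $b<j\le c$. To estimate it, take $\phi_j=\psi_j/\sqrt{e_j}$ with $\psi_j=\sin\frac{\pi(j-b)}{c-b+1}$ in this range. For $j\ge b$ we have $\alpha_j(1-\alpha_{j+1})\ge\alpha_j(1-\alpha_j)\ge\alpha_b(1-\alpha_b)$. So by \eqref{balance}
\[
\sum_je_j\alpha_j(\phi_{j+1}-\phi_j)^2
=\sum_j\psi_j^2-2\sum_j\sqrt{\alpha_j(1-\alpha_{j+1})}\,\psi_j\psi_{j+1}
\le\vartheta\sum_j\psi_j^2 .
\]
Hence $\lambda\le2\vartheta(\mu_k-\mu_b)$. We may assume that $\lambda<\mu_{p+2}$, since otherwise there is nothing to prove.

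Now let $\phi$ be a minimizer. Passing to absolute values, we may take $\phi\ge0$. By \eqref{lap}, the coefficient of $\Pi_j$ in $\Psi=\Delta\Phi+\lambda\Phi$ is zero for $b<j\le c$ and nonnegative otherwise. Thus $\Phi$ and $\Psi$ are positive semidefinite, and $\Phi(x)\Psi(x)=0$.

The kernel $\tr\Phi(x)\Phi(y)$ is polynomial, even, rotation invariant and positive definite. So it equals $\sum_l\gamma_lg_l((x,y))$ with $\gamma_l\ge0$ and $l$ even. Put $f=\sum_l(\mu_{p+2}-\mu_l)\gamma_lg_l$. Then
\[
f((x,y))=\tr\Phi(x)\big(\Psi(y)+(\mu_{p+2}-\lambda)\Phi(y)\big)\ge0,
\]
so $f$ is a test function, and $f(1)=(\mu_{p+2}-\lambda)\tr\Phi^2$. The mean of $\Phi$ is a scalar operator by Schur's lemma, whence $f_0=\mu_{p+2}(\tr\Phi)^2/h_k$. Finally, $\rank\Phi\le h_c$ gives $(\tr\Phi)^2\le h_c\tr\Phi^2$. Apply \eqref{LP}.
\end{proof}

\section{An integer vector attached to a nearly tight formula}\label{sec4}

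In this section and the next, $\K=\R$ and $q\ge7$ is fixed. Put $r=\lfloor q/2\rfloor$ and $\Lambda=\Lambda_\R(m,q)\asymp m^q$. Fix a real number $J>r/2$, and call a formula \emph{nearly tight} if
\begin{equation}\label{near}
n<\Lambda+m^{q-2J}.
\end{equation}
The dimension $m$ is assumed large. Constants denoted by $C$ or implied by $O$ depend only on $q$.

The reproducing kernel of the space of forms of degree $q$ in $L_2(\sigma)$ is $C_q^{m/2}((x,y))$, and $C_q^{m/2}(1)=\Lambda$. The explicit expression for this Gegenbauer polynomial \cite[Section 4.7]{Sz} can be written as
\begin{equation}\label{CT}
C_q^{m/2}\Big(\frac w{\sqrt m}\Big)=\frac{m(m+2)\cdots(m+2q-2)}{q!\,m^{q/2}}\;T(1/m,w),
\end{equation}
where
\[
T(u,w)=\sum_{j=0}^r\frac{(-1)^jq!}{2^jj!\,(q-2j)!}\cdot\frac{w^{q-2j}}{\prod_{i=1}^j(1+2(q-i)u)}.
\]
At $u=0$ this is the Hermite polynomial $He_q(w)$, whose roots are simple. So near $u=0$ the positive roots $z_1(u)<\dots<z_r(u)$ of $T(u,\cdot)$ are convergent power series with algebraic coefficients. The other roots are $-z_j(u)$, and $0$ if $q$ is odd.

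Consider a nearly tight formula, and let $\E$ denote expectation over two independent nodes $x,y$ with distribution $\rho$. We regard a kernel $A(x,y)$ as an integral operator on $L_2(X,\rho)$, so that $\|A\|^2\le\E A^2$. Put $W(x,y)=\sqrt m\,(x,y)$, and let $Z(x,y)$ be a root of $T(1/m,\cdot)$ nearest to $W(x,y)$.

\begin{lemma}\label{close}
We have $\rho(x)\le1/\Lambda$ for all $x\in X$. If $H$ is a polynomial of degree less than $q$ with coefficients $O(1)$, then
\[
\E\big[(H(W)-H(Z))^2\,1_{x\ne y}\big]=O(m^{-2J}).
\]
\end{lemma}

\begin{proof}
By \eqref{cub}, $\sum_y\rho(y)C_q^{m/2}((x,y))^2=\Lambda$. The term $y=x$ is $\rho(x)\Lambda^2$, which gives the first claim. Averaging over $x$ and using $\sum\rho(x)^2\ge1/n$, we obtain
\[
\E\big[C_q^{m/2}((x,y))^2\,1_{x\ne y}\big]\le\Lambda(1-\Lambda/n)\le n-\Lambda .
\]
By \eqref{near} and \eqref{CT}, $\E[T(1/m,W)^2\,1_{x\ne y}]=O(m^{-2J})$. The roots of the monic polynomial $T(1/m,\cdot)$ are uniformly bounded and separated. So every root other than $Z$ is at distance at least $(1+|W|)/C$ from $W$. Therefore
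\[
|H(W)-H(Z)|\le C|W-Z|(1+|W|)^{q-1}\le C|T(1/m,W)|.\qedhere
\]
\end{proof}

The polynomials $G_l(w)=\sqrt{h_l}\,g_l(w/\sqrt m)$ are orthonormal for the distribution of $\sqrt m\,(x,y)$ under $\sigma$. They tend coefficientwise to $He_l/\sqrt{l!}$ as $m\to\infty$, and $G_1(w)=w$.

\begin{lemma}\label{spread}
Let $H=\sum\beta_lG_l$, where $l$ runs over $3,5,\dots,2r-1$ and $\sum\beta_l^2=1$. Then the kernel $H(Z)$ satisfies
\[
|H(Z)|\le C,\qquad \E H(Z)^2=1+O(1/m),\qquad\|H(Z)\|=O(m^{-3/2}).
\]
\end{lemma}

\begin{proof}
The first bound is clear. Formula \eqref{cub} is exact on the product of any two odd polynomials of degree less than $q$. Hence $\E H(W)^2=1$, and the kernels $\sqrt{h_l}\,G_l(W)$ are mutually orthogonal projections in $L_2(X,\rho)$. It follows that $\|H(W)\|\le h_3^{-1/2}=O(m^{-3/2})$.

Off the diagonal, $H(W)-H(Z)$ is controlled by Lemma \ref{close}, and $J>3/2$. On the diagonal both kernels are $O(m^{(q-1)/2})$. Since $\rho\le1/\Lambda$, their diagonal parts have mean square $O(1/m)$ and operator norm $O(m^{-(q+1)/2})$.
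\end{proof}

\begin{prop}\label{vector}
Let $\omega>(r-1)/2$. If $m$ is large and a nearly tight formula exists, then there are $a\in\Z^r$ and $\gamma\in\R$ such that
\begin{equation}\label{approx}
0<|\gamma|\le Cm^\omega,\qquad a_j=\gamma\big(z_j(1/m)+O(m^{-J})\big)\quad(1\le j\le r).
\end{equation}
\end{prop}

\begin{proof}
Write $z_j=z_j(1/m)$. Choose $\eta\in(0,1/2)$ with
\[
(r-1)(\tfrac12+\eta)\le\omega,\qquad r(\tfrac12+\eta)\le J,
\]
and put $Q=\lceil m^{1/2+\eta}\rceil$. By Dirichlet's theorem there is $a\in\Z^r$ with
\[
1\le a_r\le Q^{r-1},\qquad|a_j-\theta z_j|\le1/Q,\quad\text{where }\theta=a_r/z_r .
\]
We show that the formula forces this approximation to be much more accurate.

Take the odd polynomial of degree at most $2r-1$ with values $a_j$ at $z_j$. Write it as $\gamma w+\beta H(w)$, with $\beta\ge0$ and $H$ as in Lemma \ref{spread}. The kernel
\[
M=\gamma Z+\beta H(Z)
\]
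is integer valued, and $|M-\theta Z|\le1/Q$.

Let $N=Bm$, where the integer $B$ will be fixed below independently of $m$. Choose $x_1,\dots,x_N,y_1,\dots,y_N$ independently with distribution $\rho$. Let $\mathbf W,\mathbf Z,\mathbf M,\mathbf H$ be the $N\times N$ matrices of the values of $W,Z,M,H(Z)$ at $(x_i,y_j)$. We claim that for large $m$ some choice satisfies
\begin{equation}\label{sample}
\|\mathbf W-\mathbf Z\|_F\le C_1Nm^{-J},\qquad
\|\mathbf H\|_F^2\ge N^2/2,\qquad
\tr(\mathbf H\mathbf H^T)^2\le C_1N^3,
\end{equation}
with $C_1$ independent of $B$.

Indeed, the probability that some $x_i$ equals some $y_j$ is at most $N^2/\Lambda=o(1)$. So by Lemma \ref{close} and Markov's inequality, the first condition fails with probability at most $1/4+o(1)$. The variable $N^{-2}\|\mathbf H\|_F^2$ has mean $1+o(1)$ and variance $O(1/N)$, so the second fails with probability $o(1)$. For the third, write
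\[
\tr(\mathbf H\mathbf H^T)^2=\sum_{i,i',j,j'}\mathbf H_{ij}\mathbf H_{i'j}\mathbf H_{i'j'}\mathbf H_{ij'} .
\]
The terms with $i=i'$ or $j=j'$ contribute $O(N^3)$. Each other term has expectation $\tr(AA^*)^2\le\|A\|^2\,\E A^2=O(m^{-3})$, where $A=H(Z)$. The total expectation is $O(N^3)$, so the third condition fails with probability at most $1/4$. This proves the claim.

Now $\rank\mathbf W\le m$, and
\[
\|\mathbf M-\theta\mathbf W\|_F\le N/Q+\theta C_1Nm^{-J}=O(Bm^{1/2-\eta}).
\]
Also $\|\mathbf M\|=O(NQ^{r-1})=o(m^r)$. So Lemma \ref{integer} applies to $\mathbf M$. It follows that
\[
\mathbf M-\gamma\mathbf W=\beta\mathbf H-\gamma(\mathbf W-\mathbf Z)
\]
has rank at most $B_0m$, where $B_0=3+4r/\eta$. Let $\Pi$ be the orthogonal projection onto its column space. Fix $B\ge16C_1B_0$. By \eqref{sample},
\[
\|\Pi\mathbf H\|_F^2=\tr(\Pi\mathbf H\mathbf H^T)\le(B_0m\cdot C_1N^3)^{1/2}\le N^2/4,
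\]
so $\|(I-\Pi)\mathbf H\|_F\ge N/2$. But $\beta(I-\Pi)\mathbf H=\gamma(I-\Pi)(\mathbf W-\mathbf Z)$, and hence
\[
\beta\le2C_1|\gamma|m^{-J}.
\]
Since $a_j=\gamma z_j+\beta H(z_j)$, this is the second part of \eqref{approx}. The first part then follows from $1\le a_r\le Q^{r-1}$.
\end{proof}

\section{Arithmetic of the roots}\label{sec5}

Let $\zeta_j=z_j(0)$ be the positive roots of $He_q$. For a vector $b$ and a set $I\subset\{1,\dots,r\}$ write $b_I=\prod_{j\in I}b_j$. The numbers $\zeta_j^2/2$ are the roots of the Laguerre polynomial $L_r^{(-1/2)}$ or $L_r^{(1/2)}$, according to the parity of $q$. For every $r$, both polynomials have Galois group $S_r$ over $\Q$. This goes back to Schur; see \cite{La} for all $r$.

\begin{lemma}\label{indep}
If $1\le k<r/2$, then the numbers $\zeta_I$, $|I|=k$, are linearly independent over $\Q$.
\end{lemma}

\begin{proof}
Let $F_0=\Q(\zeta_1^2,\dots,\zeta_r^2)$, and let $U\subset\{\pm1\}^r$ be the Galois group of $\Q(\zeta_1,\dots,\zeta_r)$ over $F_0$. Since $F_0/\Q$ has group $S_r$, the group $U$ is invariant under permutations of the coordinates. We first show that some element of $U$ has coordinates of both signs.

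By Bertrand's postulate and $q\ge7$, there is a prime $\ell$ with $q/2<\ell\le q-2$. Put $j_0=\lfloor(q-\ell)/2\rfloor$ and $e=r-j_0$. Then $j_0\ge1$ and $1\le e<\ell$. In the polynomial
\[
\prod_{j=1}^r(y-\zeta_j^2)=\sum_{j=0}^r\frac{(-1)^jq!}{2^jj!\,(q-2j)!}\,y^{r-j}
\]
the $j$th coefficient has $\ell$-adic valuation $0$ for $j\le j_0$ and $1$ for $j>j_0$. So over $\Z_\ell$ it is the product of an Eisenstein polynomial of degree $e$ and a polynomial of degree $j_0$ whose roots are units.

The second factor is separable modulo $\ell$. Indeed, by the equation $He_q''-wHe_q'+qHe_q=0$, a multiple root of $He_q$ modulo $\ell$ has multiplicity at least $\ell$, while the nonzero roots have total multiplicity $2j_0<\ell$. So this factor has an unramified splitting field. The first factor is tamely ramified, so its splitting field has ramification index $e$. Thus every extension of the $\ell$-adic valuation to $F_0$ takes values in $\frac1e\Z$.

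On the other hand, some $\zeta_i$ has valuation $1/(2e)$ and some $\zeta_j$ has valuation $0$. Hence $\zeta_i\zeta_j\notin F_0$, and some element of $U$ has opposite signs at $i$ and $j$.

Multiplying this element by its image under the transposition $(i\,j)$, and then permuting, we see that $U$ contains every change of exactly two signs. Each $\zeta_I$ is an eigenvector of $U$. For distinct $I,I'$ of size $k$ the symmetric difference is a nonempty proper subset, so some change of two signs acts differently on $\zeta_I$ and $\zeta_{I'}$. Eigenvectors with distinct characters are independent.
\end{proof}

We use Schmidt's Subspace Theorem \cite[Chapter VI]{Sch} in the following form. \emph{Let $\mathcal L_1,\dots,\mathcal L_R$ be linearly independent linear forms in $R$ variables with algebraic coefficients, and let $\varepsilon>0$. Then the nonzero $\mathbf x\in\Z^R$ with $\prod_s|\mathcal L_s(\mathbf x)|<|\mathbf x|^{-\varepsilon}$ lie in finitely many proper subspaces of $\Q^R$.} We choose the forms by their order of vanishing, in the manner of \cite{FW,CZ}.

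\begin{prop}\label{dioph}
Let $\omega>0$. Suppose that there are integers $1\le k<r/2$ and $L\ge1$ with
\begin{equation}\label{crit}
k(J-\omega)>L-1+\frac{(2J+1)^2\varkappa}{8L},\qquad
\varkappa=\binom rk^{-1}\sum_{i=1}^k(2i-1)\binom r{k-i}.
\end{equation}
Then \eqref{approx} has a solution for only finitely many $m$.
\end{prop}

\begin{proof}
Let $\mathcal V$ be the space of polynomials
\[
F(u,b)=\sum_{|I|=k}f_I(u)\,b_I,\qquad f_I\in\overline\Q[u],\quad\deg f_I<L .
\]
Its dimension is $R=L\binom rk$. The substitution $b_j=z_j(u)(1+v_j)$ gives
\[
F=\sum_{|A|\le k}F_A(u)\,v_A,\qquad F_A(u)=\sum_{I\supset A}f_I(u)z_I(u).
\]
Define $\nu(F)=\min_A(\ord_{u=0}F_A+J|A|)$, and consider the nested subspaces $\mathcal V_t=\{F:\nu(F)\ge t\}$.

We estimate their codimensions. Let $\varphi_A$ be the linear functional $(y_I)_{|I|=k}\mapsto\sum_{I\supset A}y_I$, and let $E_i$ be the span of the $\varphi_A$ with $|A|=i$. For $|A|=i<k$ we have $\sum_{j\notin A}\varphi_{A\cup\{j\}}=(k-i)\varphi_A$. Hence $E_0\subset E_1\subset\dots\subset E_k$. Put $D_i=\dim E_i\le\binom ri$ and $D_{-1}=0$, and choose a basis adapted to this flag.

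For $F$ to lie in $\mathcal V_t$ it suffices that each basis functional in $E_i\setminus E_{i-1}$, applied to $(f_Iz_I)_I$, give a series of order at least $t-iJ$. So the codimension of $\mathcal V_t$ is at most
\[
\sum_{i:\,iJ<t}(D_i-D_{i-1})\lceil t-iJ\rceil .
\]
Since $\int_0^x\lceil t\rceil\,dt\le(2x+1)^2/8$, its integral over $0<t\le kJ$ is at most
\[
\frac{(2J+1)^2}8\sum_{i<k}(D_i-D_{i-1})(k-i)^2
=\frac{(2J+1)^2}8\sum_{i<k}D_i(2k-2i-1).
\]
The last sum is at most $\varkappa\binom rk$. Thus a basis $F_1,\dots,F_R$ of $\mathcal V$ adapted to the subspaces $\mathcal V_t$ satisfies
\begin{equation}\label{average}
\frac1R\sum_s\nu(F_s)\ge\frac1R\int_0^{kJ}\dim\mathcal V_t\,dt
\ge kJ-\frac{(2J+1)^2\varkappa}{8L}>L-1+k\omega .
\end{equation}

Suppose that \eqref{approx} is solvable for infinitely many $m$. For each large such $m$ form the nonzero integer vector $\mathbf x=(m^la_I)$, where $0\le l<L$ and $|I|=k$. Its length is bounded by a fixed power of $m$. The numbers $m^{L-1}F_s(1/m,a)$ are the values at $\mathbf x$ of fixed independent linear forms $\mathcal L_s$ with algebraic coefficients.

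By \eqref{approx}, $a_j=\gamma z_j(1/m)(1+v_j)$ with $v_j=O(m^{-J})$. So $|\mathcal L_s(\mathbf x)|$ is at most a constant times $m^{L-1+k\omega-\nu(F_s)}$. By \eqref{average} the product of these numbers is at most a fixed negative power of $m$, and the Subspace Theorem applies.

We obtain a nonzero $F\in\mathcal V$ with rational coefficients such that $F(1/m,a)=0$ for infinitely many $m$. Let $u^lP(b)$ be its nonzero term of lowest degree in $u$. Multiplying by $m^l\gamma^{-k}$ and letting $m\to\infty$, we get $P(\zeta_1,\dots,\zeta_r)=0$. This contradicts Lemma \ref{indep}.
\end{proof}

\section{Main Theorem}

\begin{theorem}\label{main}
Let $n$ be the number of nodes of a projective cubature formula of index $p$ on $S^{\delta m-1}$.

{\rm(i)} If $\K=\R$, $p\ge14$ and $m\ge m_0(p)$, then
\begin{equation}\label{main1}
n\ge\binom{m+p/2-1}{p/2}+m^{\lceil p/4\rceil-5}.
\end{equation}

{\rm(ii)} Let $\K$ and $p$ be arbitrary, and let $d=\delta m\ge4$. Then for all integers $0\le b<c<k$, with $\vartheta$ given by \eqref{theta},
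\begin{equation}\label{main2}
n\ge\binom{p+\delta-1}{\delta-1}^{-1}
\Big(1-\frac{2\vartheta(k-b)(k+b+d-2)}{(p+2)(p+d)}\Big)\frac{h_k}{h_c}.
\end{equation}
\end{theorem}

\begin{proof}
Part (ii) is Proposition \ref{test} combined with Lemma \ref{lift}.

For (i) take $J=(r+5)/2$, so that $q-2J=\lceil p/4\rceil-5$. A formula violating \eqref{main1} is nearly tight. By Propositions \ref{vector} and \ref{dioph}, it is enough to satisfy \eqref{crit} with some $\omega>(r-1)/2$. As that inequality is strict, we may check it at $\omega=(r-1)/2$, where it reads
\begin{equation}\label{check}
8L(3k+1-L)>(r+6)^2\varkappa .
\end{equation}

For $3\le r\le17$ take $k=1$ and $L=2$. Then $\varkappa=1/r$, and \eqref{check} becomes $(r-2)(18-r)>0$.

For $r\ge18$ take $k=\lfloor r/6\rfloor\ge3$ and $L=\lceil3k/2\rceil$. The left side of \eqref{check} is at least $6k(3k+2)$, and
\[
\varkappa\le\sum_{i\ge1}(2i-1)\Big(\frac k{r-k+1}\Big)^i=\frac{k(r+1)}{(r+1-2k)^2}.
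\]
Write $r+1=6k+e$ with $1\le e\le6$. It remains to see that the number
\begin{multline*}
6(3k+2)(4k+e)^2-(6k+e)(6k+e+5)^2\\
=6k(12k^2-28k-25)+e\big(36k^2-24k-24-(e-1)^2\big)
\end{multline*}
is positive. For $k\ge3$ the first summand is at least $-18$ and the second is at least $203$.
\end{proof}

\begin{remark}
The same bound \eqref{main1} holds for the number of terms in any representation of $(x_1^2+\dots+x_m^2)^{p/2}$ as a sum of $p$th powers of real linear forms. Twice this bound holds for antipodal spherical $(p+1)$-designs in $\R^m$. The threshold $m_0(p)$ is ineffective, because of the Subspace Theorem.
\end{remark}

\section{Asymptotic analysis}

First let $p$ be fixed. A standard duality argument, cf.\ \cite{NN}, shows that \eqref{main1} is stronger than \eqref{lyubich} and than every other instance of \eqref{LP}.

\begin{prop}\label{LPstops}
For $\K=\R$, fixed $p$ and large $m$, every test function satisfies $f(1)/f_0\le\Lambda=\Lambda_\R(m,q)$.
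\end{prop}

\begin{proof}
Let $s_j=O(m^{-1/2})$ be the roots of $C_q^{m/2}$. The Gauss--Lobatto rule gives positive weights $w_j$, with sum less than $1$, such that the functional
\[
\mathcal I(f)=f(1)/\Lambda+\sum_jw_jf(s_j)
\]
equals $f_0$ on even polynomials of degree at most $p$. The weight at $1$ is found by taking $f=(C_q^{m/2})^2$.

By Laplace's formula, $g_k(s)$ is the mean of $(s+i\sqrt{1-s^2}\,t)^k$, where $t$ is a coordinate of a uniform point of $S^{m-2}$. The base has modulus at most $1$. So for all $k\ge p+2$ the value $|g_k(s_j)|$ is at most the mean of $(s_j^2+t^2)^{q+1}$, which is $O(m^{-q-1})=o(1/\Lambda)$. Hence $\mathcal I(g_k)>0$ for these $k$, and $f(1)/\Lambda\le\mathcal I(f)\le f_0$.
\end{proof}

When $p$ grows faster than $\sqrt m$, part (ii) gives a gain larger than any power of $m$.

\begin{cor}\label{sublinear}
If $p^2/m\to\infty$ and $p/m\to0$, then for each of the three fields
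\[
\log\frac{N_\K(m,p)}{\Lambda_\K(m,q)}\ge(1-o(1))\,\frac{p^2}{2\delta m}\log\frac mp .
\]
\end{cor}

\begin{proof}
Put $\tau=q^2/d$, so that $\tau\to\infty$ and $\tau/q=q/d\to0$. Fix $\eta\in(0,1)$ and take
\[
b=\lceil\tau\rceil,\qquad c=b+\lceil\sqrt\tau\,\rceil,\qquad k=q+\lfloor(4-\eta)\tau\rfloor .
\]
Then $\vartheta=1-(2+o(1))q/d$, and
\[
2\vartheta(k-b)(k+b+d-2)=2qd\big(1+(2-\eta+o(1))q/d\big).
\]
Since $(p+2)(p+d)\ge2qd(1+2q/d)$, the middle factor in \eqref{main2} is at least $(\eta-o(1))q/d$. Using $d/\tau=(d/q)^2$, we also have
\[
\log\frac{h_k}{h_q}=(4-\eta+o(1))\,\tau\log\frac dq,\qquad
\log h_c=(2+o(1))\,\tau\log\frac dq .
\]
By \eqref{Lambda} and Vandermonde's identity, $\Lambda_\K(m,q)\le\binom{d+q-1}q\le2h_q$. Powers of $d$ are negligible, because $\log d=o(\tau\log(d/q))$. So the logarithm in question is at least $(2-\eta-o(1))\tau\log(d/q)$, and $\eta$ is arbitrary.
\end{proof}

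The constant here agrees with the expansion of the optimal linear programming rate at small $p/d$ in \cite[Corollary C]{S}.

Finally, let $p\to\infty$ first and then $m\to\infty$. In this regime \eqref{lyubich} exceeds $\Lambda_\K(m,q)$ by the factor $(4/e+o(1))^d$, where $4/e=1.471\ldots$

\begin{cor}\label{flat}
For all large $m$,
\[
\liminf_{p\to\infty}\frac{N_\K(m,p)}{\Lambda_\K(m,q)}\ge1.514^{\,\delta m}.
\]
\end{cor}

\begin{proof}
Fix $b,c$ and take $k=\lfloor p\sqrt{(1-1/d)/(2\vartheta)}\rfloor$. The middle factor in \eqref{main2} tends to $1/d$, and $h_k\sim2k^{d-2}/(d-2)!$. By \eqref{Lambda}, the limit of $p^{\delta-d}\Lambda_\K(m,q)$ is $d^{O(1)}/(2^dd!)$. So the lower limit is at least $d^{-O(1)}(2/\vartheta)^{d/2}/h_c$.

Now let $b\sim c\sim d/15$ and $c-b\to\infty$. Then $\vartheta\to9/17$ and $h_c^{1/d}\to16^{16/15}/15$. The resulting base is $5\sqrt{34}\cdot16^{-16/15}>1.514$.
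\end{proof}

\begin{remark}
Corollary \ref{flat} serves only to compare \eqref{main2} with \eqref{lyubich}. Its base is slightly smaller than the value $\sqrt{2\pi/e}=1.520\ldots$ which the optimal rate of \cite{S} gives as $p/d\to\infty$.
\end{remark}

\section{The case of small $p$}

For $p\le20$ the exponent in \eqref{main1} is not positive, but the same proof gives more. With $k=1$, $L=2$, $\omega=(r-1)/2$ and $2J=r+3.2$, condition \eqref{crit} reads $(r+4.2)^2<17.6\,r$. This holds for $r=3,4,5$. Hence, for large $m$,
\[
N_\R(m,p)\ge\Lambda_\R(m,q)+m^{\lceil p/4\rceil-3.2}\qquad(14\le p\le22).
\]
So the excess over the classical bound is at least a positive power of $m$ for every even $p\ge14$.

For $p=4$ and $m$ a power of $4$, Kerdock codes give $N_\R(m,4)\le m(m+2)/2$, see \cite{K}. There the excess is at most $m^{p/4}/2$. For large fixed $p$ one would like to know whether $N_\R(m,p)/\Lambda_\R(m,q)$ stays away from $1$, and we have not decided this. The condition $J>r/2$ in Proposition \ref{vector} confines our method to an excess below $m^{\lceil p/4\rceil}$.

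Nor do we obtain an analogue of \eqref{main1} over $\C$ or $\Quat$. There only the squared moduli of the inner products are confined near a finite set, and their matrix has rank of order $m^2$ instead of $m$.

\end{document}
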